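\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Prob}{\mathrm{Prob}}
\begin{document}

\begin{titlepage}
\begin{center}
\vspace*{1cm}
{\Large\bf Fluctuations and Relaxation of Finite Interfaces\\[2mm]
at All Flip Probabilities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{25mm}
{\small
We study the Ising domain wall of Abraham, Newman and Sch\"utz with pinned
ends, in discrete time, for every flip probability $p$. Its mean square width
differs from that of a linear Langevin equation by at most an absolute
constant, whatever the length, time, initial shape and value of $p$. This
gives the dynamical magnetisation profile with a uniform error bound. We also
obtain the exact relaxation rate of the full transfer matrix at every finite
size, including the range $p>1/2$ where the dynamics is neither reversible nor
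monotone. The relaxation time is smallest at a point of critical damping,
where it is linear in the length of the wall.}

\vspace{5mm}
\noindent\underline{PACS numbers:} 05.40.-a, 05.50.+q, 05.70.Ln, 02.50.Ga
\end{titlepage}

A wall between coexisting phases of a planar ferromagnet wanders over
distances which grow with its length, and this motion is usually described by
a linear Langevin equation. Abraham, Newman and Sch\"utz (ANS) \cite{ANS}
tested that description on a zero-temperature Ising wall whose corners flip
with probability $p$ on alternating sublattices. Passing to continuous time
($p\to0$) and to periodic boundary conditions, they computed the mean square
width of an initially flat wall and recovered the Langevin result in the
scaling limit. They left open the higher moments, the time-dependent
magnetisation, the case of finite $p$ and the `relativistic' limit $p\to1$. In
this letter we treat all of these, without either simplification. The results
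are the bound (\ref{main}) on the width, the profile (\ref{mag}) and the exact
relaxation rate (\ref{Lambda}).

We begin with what is known. In equilibrium the magnetisation across the wall
is an error function \cite{AR}. In continuous time the slopes of the wall
perform the symmetric exclusion process, whose density fluctuations and
currents are asymptotically Gaussian \cite{fluct,Lig}. In discrete time the
model is a stochastic six-vertex model \cite{KDN}. For nearly deterministic
weights in a quadrant, its fluctuations converge to a stochastic telegraph
equation \cite{BG,ST}. These limit theorems concern the two ends of the range
of $p$ separately. Our estimate holds at finite size throughout the range, and
its error is of the smallest possible order.

As for relaxation, the continuous-time spectral gap is that of a single
particle \cite{gap}, and sharp mixing times are known \cite{mix}. These results
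concern reversible dynamics. For $p\le1/2$ the discrete dynamics preserves the
ordering of walls, so that Wilson's coupling argument \cite{Wil} gives the
relaxation rate; see also \cite{NN}. For $p>1/2$ both properties are lost, and
we know of no earlier determination of the rate. It is in this range that the
wall relaxes fastest.

The wall consists of $N=2L\ge4$ segments with slopes $\sigma_k=\pm1$. Its
height is $h_x=\sigma_1+\dots+\sigma_x$, with $h_0=h_N=0$. In time step
$t=1,2,\dots$ the slopes $\sigma_j$ and $\sigma_{j+1}$ are exchanged with
probability $p\in(0,1)$, independently on all bonds $1\le j\le N-1$ with
$j\equiv t$. (Congruences are modulo 2 unless stated otherwise.) If $P_j$
denotes this exchange, the transfer matrix for a sweep of two steps is
\begin{equation}\label{T}
T=T^{even}T^{odd}=\prod_{j\ even}(1-2pQ_j)\prod_{j\ odd}(1-2pQ_j),
\qquad Q_j=\tfrac12(1-P_j).
\end{equation}
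We put
\[
q=1-p,\qquad a=2p-1 .
\]
The initial wall is arbitrary but not random. We write $u_k=\av{\sigma_k}$,
$\bar h_x=\av{h_x}$ and $D_{kl}=u_ku_l-\av{\sigma_k\sigma_l}$ for $k\ne l$,
and denote the variance of $h_x(t)$ by $w^2(x,t)$. The letter $C$ stands for
numerical constants which may change from line to line but depend on no
parameter.

Only heights with $x\equiv t$ move at time $t$, so it suffices to consider
these. They obey
\begin{equation}\label{eom}
h_x(t)=p\,[h_{x-1}(t-1)+h_{x+1}(t-1)]-a\,h_x(t-1)+\eta_x(t),
\end{equation}
which is the symmetric case of the four-point relation of \cite{BG}. Here
$\eta_x(t)=(\xi-p)(\sigma_{x+1}-\sigma_x)$, where $\xi\in\{0,1\}$ indicates
whether the exchange is made and the slopes are taken at time $t-1$. Each
$\xi$ is a fresh coin toss. The $\eta_x(t)$ are therefore centred and mutually
uncorrelated, with variance $2pq(1-u_xu_{x+1}+D_{x,x+1})$. Thus $\bar h$ and
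its slope $u$ are found by solving (\ref{eom}) without noise, and
\[
h_x(t)-\bar h_x(t)=\sum_{s=1}^t\sum_{j\equiv s}G_{t-s}(x,j)\,\eta_j(s).
\]
The Green function satisfies
$G_n(x,j)=p[G_{n-1}(x-1,j)+G_{n-1}(x+1,j)]-aG_{n-2}(x,j)$, with
$G_0=\delta_{xj}$ and $G_{-1}=0$, and vanishes at $x=0,N$. Hence
\begin{equation}\label{G}
G_n(x,j)=\frac2N\sum_{\nu=1}^{N-1}\sin\frac{\pi\nu x}{N}\,
\sin\frac{\pi\nu j}{N}\;
\frac{\mu_{\nu+}^{n+1}-\mu_{\nu-}^{n+1}}{\mu_{\nu+}-\mu_{\nu-}},
\end{equation}
where
\begin{equation}\label{mu}
\mu_{\nu\pm}=p\cos(\pi\nu/N)\pm\sqrt{q^2-p^2\sin^2(\pi\nu/N)}
\end{equation}
and a limit is understood if the two roots coincide.

By the Langevin model we mean (\ref{eom}) for real heights, driven by
independent Gaussian noises of the non-random variance $2pq(1-u_xu_{x+1})$.
It has mean $\bar h$ and variance
\begin{equation}\label{W}
W^2(x,t)=2pq\sum_{s=1}^t\sum_{j\equiv s}G_{t-s}(x,j)^2\,
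[1-u_j(s-1)u_{j+1}(s-1)].
\end{equation}
Its error is exactly
\begin{equation}\label{diff}
w^2-W^2=2pq\sum_{s=1}^t\sum_{j\equiv s}G_{t-s}(x,j)^2\,D_{j,j+1}(s-1).
\end{equation}

Consider first the steady state, in which all walls are equally likely. There
$\av{\sigma_k\sigma_l}=-1/(N-1)$ and $\av{h_x^2}=x(N-x)/(N-1)$. Since
$|\mu_{\nu\pm}|<1$, solving (\ref{eom}) for the stationary process gives the
sum rule
\begin{equation}\label{sum1}
\sum_{n\ge0}\Gamma_n=\frac{x(N-x)}{N}\le\frac N4,
\qquad \Gamma_n=2pq\sum_jG_n(x,j)^2 .
\end{equation}
As $t\to\infty$ we thus have $W^2\to x(N-x)/N$, and at the centre of the wall
$w^2-W^2\to N/(4N-4)$. No uniform bound on (\ref{diff}) can be better than a
constant.

To reach such a bound at all times we must estimate $D$. When bond $i$ is
updated, $\av{\sigma_k\sigma_l}$ evolves by the two-particle transfer matrix.
So does $u_ku_l$, except that $u_iu_{i+1}$ gains the amount
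\[
(qu_i+pu_{i+1})(qu_{i+1}+pu_i)-u_iu_{i+1}=pq\,(u_{i+1}-u_i)^2 .
\]
Call this amount $S_i(r)$ for the update at time $r$. Since $D=0$ initially,
\begin{equation}\label{duhamel}
D_{j,j+1}(s-1)=\sum_{r=1}^{s-1}\sum_{i\equiv r}S_i(r)\,M_{s-r}(j,i)\ \ge0 .
\end{equation}
Here $M_{s-r}(j,i)$ is the probability that the two slopes occupying
$\{i,i+1\}$ at time $r$ occupy $\{j,j+1\}$ at time $s-1$.

Let $K^+_{s-r}(j,i)$ be the probability that one of these two slopes is then at
$j$, and $K^-_{s-r}(j,i)$ the probability that one of them is at $j+1$. The
proof that $D\ge0$ works for any real initial values. Applied to the indicator
of $\{i,i+1\}$ it gives the standard correlation inequality
\begin{equation}\label{neg}
M_n(j,i)\le K_n^+(j,i)\,K_n^-(j,i).
\end{equation}
Similarly, $1-u_k^2$ evolves by the one-particle transfer matrix, with the
source $S_i(r)$ at each of the sites $i$ and $i+1$. This gives the first of
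the bounds
\begin{equation}\label{sum2}
\sum_{r<s}\sum_{i\equiv r}S_i(r)K^\pm_{s-r}(j,i)\le1,
\qquad \sum_iK_n^\pm(j,i)\le1 .
\end{equation}
The second holds because the events concerned are disjoint.

It remains to study one marked slope. It moves from bond to bond as a
persistent random walk \cite{Gold}, reversing with probability $q$ at each
bond and with certainty at $0$ and $N$. On the infinite line, let
$\kappa_n^{\alpha\beta}(d)$ be the probability that a walk of $n$ steps whose
first step is $\beta=\pm1$ has last step $\alpha$ and displacement $d$. Folding
the line onto $[0,N]$ gives $K_n^\alpha=\sum_\beta K_n^{\alpha\beta}$, with
\begin{equation}\label{images}
K_n^{\alpha\beta}(j,i)=\sum_{\ell\in\mathbb Z}
\left[\kappa_n^{\alpha\beta}(j-i+2N\ell)
+\kappa_n^{\alpha,-\beta}(j+i+2N\ell)\right].
\end{equation}

A straight path has weight $p^{n-1}$. Any other path has
$n_\pm=(n\pm d)/2\ge1$ steps to the right and left, arranged in $\rho_\pm$ runs
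with $\rho_+-\rho_-=(\alpha+\beta)/2$. There are
$\binom{n_+-1}{\rho_+-1}\binom{n_--1}{\rho_--1}$ such paths, each of weight
$q^{\rho_++\rho_--1}p^{n-\rho_+-\rho_-}$. Therefore
\begin{equation}\label{kappa}
\kappa_n^{\alpha\beta}(d)=q\,\Prob\left(Z=\tfrac12(\alpha+\beta)\right)
\qquad(|d|<n,\ d\equiv n),
\end{equation}
where $Z$ is the difference of independent binomial variables with $n_+-1$ and
$n_--1$ trials and success probability $q$.

The Green function has the same form. Put $g_n=\kappa^{+-}_{n+2}/q$. Summing
over the common value of the two binomial variables gives
\[
\sum_{n_\pm\ge0}g_{n_++n_-}(n_+-n_-)\,z_+^{n_+}z_-^{n_-}
=\frac1{(1-pz_+)(1-pz_-)-q^2z_+z_-}.
\]
The denominator equals $1-p(z_++z_-)+az_+z_-$, so $g_n$ is the Green function
on the line, and
\begin{equation}\label{Gimages}
G_n(x,j)=\sum_{\ell\in\mathbb Z}[g_n(x-j+2N\ell)-g_n(x+j+2N\ell)],
\qquad \sum_j|G_n(x,j)|\le\frac1q .
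\end{equation}

We need bounds on (\ref{kappa}) which are uniform in $p$. Set
\[
b_n=\sqrt{1+pqn},\qquad \epsilon_n=\frac q{b_n}+\frac1N .
\]
The characteristic function $\Phi(\vartheta)$ of the centred variable $Z-qd$ is
a product of $n-2$ factors. For $|\vartheta|\le\pi$ each factor is at most
$\exp(-2pq\vartheta^2/\pi^2)$ in modulus, and its first two derivatives are at
most $pq|\vartheta|$ and $pq$. It follows that
$|\Phi^{(k)}(\vartheta)|\le Cb_n^k\exp(-b_n^2\vartheta^2/\pi^2)$ for $k=0,1,2$.
Now
$2\pi\,\Prob(Z=0)=\int_{-\pi}^{\pi}e^{iqd\vartheta}\Phi(\vartheta)\,d\vartheta$,
and $\Prob(Z=\pm1)-\Prob(Z=0)$ is obtained by inserting the factor
$e^{\mp i\vartheta}-1$. We estimate these integrals both directly and after two
integrations by parts, in which the boundary terms cancel by periodicity. The
outcome is
\begin{equation}\label{local}
\Prob(Z=0)+b_n\,|\Prob(Z=\pm1)-\Prob(Z=0)|\le\frac{C\,b_n}{b_n^2+q^2d^2}.
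\end{equation}
The sum of the right side over an arithmetic progression of values of $d$ with
spacing $\Delta$ is at most $C(1/b_n+1/(q\Delta))$.

Taking $\Delta=2N$, and using (\ref{images}) and (\ref{Gimages}), we get
\begin{equation}\label{sup}
0\le K_n^\alpha-J_n^\alpha\le C\epsilon_n,\qquad
q|G_n|\le C\epsilon_n,\qquad \Gamma_n\le C\,\frac pq\,\epsilon_n ,
\end{equation}
where $J_n^\alpha$ is the contribution of the straight paths to $K_n^\alpha$.
Taking $\Delta=2$, and using $p^{n-1}\le1/(1+q(n-1))\le C/b_n$ for the straight
paths, we get
\begin{equation}\label{tv}
\sum_{\beta,d}|\kappa_n^{+\beta}(d)-\kappa_n^{-\beta}(d)|\le C/b_n .
\end{equation}
For $r\ge2$, the means $u_i(r-1)$ and $u_{i+1}(r-1)$ are obtained by applying
$K^{+\beta}_{r-1}$ and $K^{-\beta}_{r-1}$ to the mean slopes at time 1, which
lie in $[-1,1]$. By (\ref{images}) and (\ref{tv}) they differ by at most
$C/b_r$. Hence
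\begin{equation}\label{source}
S_i(r)\le Cpq/b_r^2\le C/r ,
\end{equation}
which is also true for $r=1$.

We now return to (\ref{duhamel}), with $n=s-r$. By (\ref{neg}) and (\ref{sup}),
\[
M_n\le J_n^+J_n^-+C\epsilon_n\,(K_n^++K_n^-).
\]
The factor $J_n^\alpha(j,i)$ equals $p^{n-1}$ if $j-\alpha n\equiv\pm i$ modulo
$2N$, and is zero otherwise. Since $0<j<N$, the product $J_n^+J_n^-$ can be
non-zero only when $N$ divides $n$, and then for a single $i$. Its total
contribution is at most
\[
4pq\sum_{\ell\ge1}p^{2\ell N-2}\le4q\sum_{\ell\ge1}e^{-q\ell N}\le 4/N .
\]
In the other term, the part $1/N$ of $\epsilon_n$ contributes at most $C/N$, by
the first bound in (\ref{sum2}). The same bound shows that the part $q/b_n$
contributes at most $Cq/b_s$ from the times $r\le s/2$. For $r>s/2$ we use
(\ref{source}) and the second bound in (\ref{sum2}). They give
$(C/s)\sum_{n=1}^{s}q/b_n\le Cq/b_s$, because $b_s/b_n\le\sqrt{s/n}$.
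Altogether,
\begin{equation}\label{D}
0\le D_{j,j+1}(s-1)\le C\epsilon_s\qquad(j\equiv s).
\end{equation}

The error (\ref{diff}) is thus at most $C\sum_s\Gamma_{t-s}\epsilon_s$. By
(\ref{sum1}), the terms with $b_s\ge qN$ have a bounded sum. In the remaining
terms $s<qN^2/p$ and $\epsilon_s\le2\sqrt{q/(ps)}$. By (\ref{sup}) and the
inequality $b_n^2\ge pq(n+1)$, they sum to at most
\[
C\sum_{s=1}^t\frac1{\sqrt{s(t-s+1)}}
+\frac CN\sqrt{\frac pq}\sum_{1\le s<qN^2/p}\frac1{\sqrt s}\ \le\ C .
\]
We have proved our first result: {\em for every $N$, $p$, $x$, $t$ and every
initial wall,}
\begin{equation}\label{main}
0\le w^2(x,t)-W^2(x,t)\le C .
\end{equation}
The covariance of heights at two different space-time points also differs from
its Langevin value by at most $C$. This follows from the Cauchy--Schwarz
inequality in the bilinear version of (\ref{diff}), since $D\ge0$.

The magnetisation $m(x,y,t)=\av{\mathrm{sign}(y-h_x(t))}$ now follows by an
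argument used in \cite{Lig}. Call a polynomial stable if it has no zero with
all variables in the open upper half plane. Borcea, Br\"and\'en and Liggett
\cite{BBL} proved that if the generating polynomial of a probability measure on
$\{0,1\}^N$ is stable, then it remains so when two coordinates are exchanged
with any probability $p\in[0,1]$. The generating polynomial of the up-slopes
starts as a monomial, so it is stable at all times. Set its first $x$ variables
equal and let the others tend to 1. By Hurwitz's theorem the resulting
polynomial has only real zeros. Hence $(h_x+x)/2$ is distributed as a sum of
independent variables with values 0 and 1.

By the Berry--Esseen theorem, the distribution function of $h_x$ is then within
$C/w$ of the Gaussian one with the same mean and variance. Replacing $w$ by $W$
costs at most $C/W^2$, by (\ref{main}). So, {\em in the same generality,
whenever $W>0$,}
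\begin{equation}\label{mag}
\left|\,m(x,y,t)-\mathrm{erf}\left(\frac{y-\bar h_x(t)}{\sqrt2\,W(x,t)}\right)
\right|\le\frac{C}{W(x,t)}\qquad\mbox{for all }y .
\end{equation}
(For $W\le1$ there is nothing to prove.) The order $1/W$ cannot be improved,
since $h_x$ is an integer. Moreover, every cumulant of order two or more is
bounded by a multiple of $w^2$. The central moment of order $2k$ is therefore
$(2k-1)!!\,W^{2k}$, with an error of at most $C_k(1+W^2)^{k-1}$, where $C_k$
depends only on $k$.

Let us compare this with ANS, who start from an equal mixture of the sawtooth
$\sigma_k=(-1)^k$ and its mirror image. For the sawtooth,
\begin{equation}\label{saw}
\bar h_x(t)=a\sum_{j\ odd}G_{t-1}(x,j),\qquad |\bar h_x(t)|\le1/q .
\end{equation}
The mean slopes at time 1 alternate between $a$ and $-a$. Since
$\kappa^{\alpha\beta}=\kappa^{\beta\alpha}$, the bound (\ref{tv}) gives
$|u_j(s-1)u_{j+1}(s-1)|\le C/b_s\le C\epsilon_s/q$. Dropping this product from
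(\ref{W}) thus changes $W^2$ by at most $C/q$. For $p$ bounded away from 1,
white noise of constant strength $2pq$ therefore gives $\av{h_x^2}$ up to a
bounded error. As $p\to0$ with $\tau=pt$ fixed, that model becomes the equation
$\partial_\tau h_x=\frac12(h_{x-1}+h_{x+1}-2h_x)+\eta_x$ considered by ANS.

The relativistic limit is different. Put $q=\gamma/N$ and let $N\to\infty$ with
$x/N\to\hat x$ and $t/N\to\hat t$. Insert (\ref{G}) in (\ref{saw}). The sum of
$\sin(\pi\nu j/N)$ over odd $j$ is $1/\sin(\pi\nu/N)$ for odd $\nu$ and zero
for even $\nu$. The modes $\nu$ and $N-\nu$ contribute equally, and their
contribution to $\bar h/N$ is $O(\nu^{-2})$ for $\nu\le N/2$. We may thus take
the limit term by term:
\begin{equation}\label{wave}
\frac{\bar h_x(t)}N\to e^{-\gamma\hat t}\sum_{\nu\ odd}
\frac{4\sin\pi\nu\hat x}{\pi\nu}\,\frac{\sin\omega_\nu\hat t}{\omega_\nu},
\qquad \omega_\nu=\sqrt{\pi^2\nu^2-\gamma^2}.
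\end{equation}
The wall moves like a damped string, over distances of order $N$, while
$W^2\le N/2$. For the mixed initial state the second moment is
$\bar h^2+W^2+O(1)$, and (\ref{mag}) gives the average of two error functions
centred at $\pm\bar h$.

We turn to the relaxation of arbitrary observables. Let $\Lambda$ be the largest
modulus of an eigenvalue of $T$ on the orthogonal complement $\mathcal H$ of
the steady state, and put $c=\cos(\pi/N)$. By (\ref{eom}), the sums of
$h_x\sin(\pi x/N)$ over odd and over even $x$ span a two-dimensional invariant
space of centred observables. On it a sweep has the eigenvalues $\mu_{1\pm}^2$,
where $\mu_{1\pm}$ are the roots of
\begin{equation}\label{young}
\mu^2-2pc\,\mu+a=0 .
\end{equation}
Hence $\Lambda\ge\Lambda_1:=\max|\mu_{1\pm}|^2\ge|a|$. Equation (\ref{young}) is
Young's relation for successive over-relaxation with parameter $2p$
\cite{Young}, and the Langevin model with constant noise is Adler's
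over-relaxation of a Gaussian field \cite{Adler}. For a Gaussian field the
linear modes determine the whole spectrum, whereas the modes of the wall
interact. We shall prove that nevertheless $\Lambda=\Lambda_1$.

On $\mathcal H$ define
\[
X=\sum_{j\ odd}Q_j,\qquad Y=\sum_{j\ even}Q_j .
\]
Each is a sum of commuting orthogonal projections, so its eigenvalues are
non-negative integers. A vector annihilated by both is invariant under all
permutations, so $\ker X\cap\ker Y=\{0\}$ in $\mathcal H$. With $0^0=1$ we have
\[
A:=T^{odd}=(-a)^X,\qquad B:=T^{even}=(-a)^Y .
\]

The only further property of the lattice which we need is
\begin{equation}\label{H}
\av{Y\phi,XY\phi}\le c^2\av{\phi,Y\phi}\qquad(\phi\in\ker X),
\end{equation}
together with the same statement with $X$ and $Y$ interchanged. For $|i-j|=1$
the relation $P_iP_jP_i=P_jP_iP_j$ reads
$Q_iQ_jQ_i-\frac14Q_i=Q_jQ_iQ_j-\frac14Q_j$. If $j$ is odd then $Q_j\phi=0$, so
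$\|Q_jQ_i\phi\|=\frac12\|Q_i\phi\|$. More distant projections commute with
$Q_j$, so $Q_jY\phi=Q_j(Q_{j-1}+Q_{j+1})\phi$, where $Q_0=Q_N=0$. Consequently
\[
\av{Y\phi,XY\phi}\le\frac14\sum_{j\ odd}
\big(\|Q_{j-1}\phi\|+\|Q_{j+1}\phi\|\big)^2
\le c^2\sum_{i\ even}\|Q_i\phi\|^2 ,
\]
because the adjacency matrix of a path with $N-1$ vertices has norm $2c$. This
is (\ref{H}), and the other parity is treated identically. The reduction to a
tridiagonal matrix is familiar from gap estimates for reversible chains
\cite{angles}.

The new ingredient is the following consequence of (\ref{H}):
\begin{equation}\label{key}
F(X)+F(Y)\ge0\quad\mbox{on }\mathcal H,\qquad F(n)=\frac{n+c}{n-c}.
\end{equation}
Note that $F(0)=-1$, while $F(n)>0$ for $n\ge1$. To prove (\ref{key}), let
$\Pi_X$ and $\Pi_Y$ project onto the two kernels. The operator $\Pi_XY$ is
positive definite on $\ker X$, and $\Pi_YX$ is positive definite on $\ker Y$.
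Given $\chi\in\mathcal H$, we can therefore choose $\phi\in\ker X$ and
$\psi\in\ker Y$ so that
\[
\zeta=Y\phi-X\psi\quad\mbox{satisfies}\quad
\Pi_X\zeta=-\Pi_X\chi,\qquad \Pi_Y\zeta=\Pi_Y\chi .
\]
Then $\chi-F(X)^{-1}\zeta$ is orthogonal to $\ker X$, so the expectation of
$F(X)$ in this vector is non-negative. The same holds for $F(Y)$ in the vector
$\chi+F(Y)^{-1}\zeta$. When the two inequalities are added the cross terms
cancel, leaving
\begin{equation}\label{dual}
\av{\chi,[F(X)+F(Y)]\chi}\ge-\av{\zeta,[F(X)^{-1}+F(Y)^{-1}]\zeta}.
\end{equation}
Let a subscript $n$ denote the component in the eigenspace $X=n$. We have
\[
\frac{n-c}{n+c}\,\|(Y\phi)_n-n\psi_n\|^2
\le(n-c)\left(\frac1c\|(Y\phi)_n\|^2+n\|\psi_n\|^2\right).
\]
For $n=0$ this is an equality, and for $n\ge1$ it is the Cauchy--Schwarz
inequality. Summing over $n$, and arguing in the same way for $Y$, we find
\begin{align*}
\av{\zeta,F(X)^{-1}\zeta}&\le c^{-1}\av{Y\phi,XY\phi}-\|Y\phi\|^2
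+\|X\psi\|^2-c\av{\psi,X\psi},\\
\av{\zeta,F(Y)^{-1}\zeta}&\le c^{-1}\av{X\psi,YX\psi}-\|X\psi\|^2
+\|Y\phi\|^2-c\av{\phi,Y\phi}.
\end{align*}
By (\ref{H}) the sum of the right sides is not positive. With (\ref{dual}) this
proves (\ref{key}).

Now suppose that $BAv=\mu^2v$ for some non-zero $v\in\mathcal H$ and some
complex $\mu$ with $|\mu|^2>\Lambda_1$. Define $v'$ by $Av=\mu v'$, so that
$Bv'=\mu v$. With $a_+=\max(a,0)$, the spectra of $A$ and $B$ lie in
$[-a_+,1]$. Hence $A^2\le a_++(1-a_+)A$, and likewise for $B$. Taking
expectations in $v$ and $v'$ respectively and adding, we obtain
\[
0<(|\mu|^2-a_+)(\|v\|^2+\|v'\|^2)
\le(1-a_+)\big(\av{v,Av}+\av{v',Bv'}\big).
\]
The last bracket is thus real and positive. It also equals
$2\mu\,\mathrm{Re}\av{v,v'}$, so $\mu$ is real, and we may choose it positive.
Since $A$ and $B$ are contractions which preserve the norm only on $\ker X$ and
$\ker Y$ respectively, we have $\mu<1$. So $|a|<\mu^2<\mu<1$.

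Put $\chi=v+v'=\mu^{-1}(\mu+A)v$, which is non-zero, and
\[
f(n)=\frac{\mu-(-a)^n}{\mu+(-a)^n}.
\]
Then $f(X)\chi=v-v'$ and $f(Y)\chi=v'-v$, whence
\begin{equation}\label{null}
[f(X)+f(Y)]\,\chi=0 .
\end{equation}
We compare $f/|f(0)|$ with $F$. At $n=0$ both equal $-1$. At $n=1$,
\[
\frac{f(1)}{|f(0)|}=\frac{1+c'}{1-c'},\qquad
c'=\frac{\mu^2+a}{(1+a)\mu}<1 .
\]
Since $\mu$ exceeds the moduli of the roots of (\ref{young}), the left side of
that equation is positive at $\mu$. This says that $c'>c$, so
$f(1)/|f(0)|>F(1)$. For $n\ge2$ we have $(-a)^n\le a^2<\mu^4$, and so
\[
\frac{f(n)}{|f(0)|}>\frac{1-\mu^3}{1+\mu^3}\cdot\frac{1+\mu}{1-\mu}
=\frac{2+c''}{2-c''},\qquad c''=\frac{2\mu}{1+\mu^2}.
\]
At fixed $\mu$ the quantity $c'$ increases with $a$ and equals $c''$ at
$a=\mu^2$. Hence $c''>c'>c$, and $f(n)/|f(0)|>F(2)\ge F(n)$.

As $\chi$ does not lie in both kernels, these strict inequalities and
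(\ref{key}) give $\av{\chi,[f(X)+f(Y)]\chi}>0$. This contradicts (\ref{null}).
We conclude that, {\em for every $N$ and every $p\in(0,1)$,}
\begin{equation}\label{Lambda}
\Lambda=
\begin{cases}
\left(p\cos\frac\pi N+\sqrt{q^2-p^2\sin^2\frac\pi N}\,\right)^2, & p\le p_c,\\[2mm]
2p-1, & p\ge p_c,
\end{cases}
\qquad p_c=\frac1{1+\sin\frac\pi N}.
\end{equation}

At fixed $p$ the relaxation time $-1/\ln\Lambda$ is asymptotic to
$qN^2/(p\pi^2)$ sweeps. For $q=\gamma/N$ we have
$-N\ln\Lambda\to2\gamma-2\,\mathrm{Re}\sqrt{\gamma^2-\pi^2}$. Below $p_c$ the
larger root of (\ref{young}) satisfies $d\mu/dp=-(1-c\mu)/(\mu-pc)<0$. The
fastest relaxation therefore occurs at critical damping, $p=p_c$, where
\begin{equation}\label{opt}
\Lambda=\frac{1-\sin(\pi/N)}{1+\sin(\pi/N)},\qquad
-\frac1{\ln\Lambda}\sim\frac L\pi .
\end{equation}
The non-linear modes can be just as slow as the linear ones there. For $N=4$
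the matrix $T$ has trace $(1-a)^3/4$ and determinant $-a^3$ on the two states
of total spin zero. At $p_c$, where $a=3-2\sqrt2$, one of its eigenvalues on
these states is exactly $\Lambda=a$.

The upper bound used only that the $P_j$ generate a unitary representation of
the symmetric group. So (\ref{Lambda}) also holds for tilted walls, and for $N$
distinct cards shuffled by the same exchanges. It holds for any fixed order of
the $N-1$ bonds within a sweep as well. Indeed, all orders are related by
cyclic shifts and exchanges of commuting factors, and these preserve the
spectrum.

A magnetic field can be included too. Let minima flip with probability $p_+$
and maxima with probability $p_-$, both in $(0,1)$, and put $p=(p_++p_-)/2$.
The local operators are again $1-2pQ_j$, with projections $Q_j$ which are
orthogonal for the stationary weight $\prod_x(p_+/p_-)^{h_x/2}$. A $3\times3$
calculation on three adjacent slopes gives $Q_iQ_jQ_i=p_+p_-(2p)^{-2}Q_i$ for
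$|i-j|=1$. Thus (\ref{H}), and the argument which follows it, hold with
$c=p^{-1}\sqrt{p_+p_-}\cos(\pi/N)$. The bound is attained, because
$(p_-/p_+)^{h_x/2}$, less its stationary mean, obeys (\ref{eom}) on average
with $\sqrt{p_+p_-}$ in place of the first coefficient $p$. With this value of
$c$, therefore, $\Lambda$ is still the larger squared modulus of the roots of
(\ref{young}). In continuous time one recovers the gap found in \cite{KN}.

We note that (\ref{main}) and (\ref{mag}) have been derived only in zero field,
and that we have not tried to optimise $C$. Also, $\Lambda$ governs the decay
as $t\to\infty$ at fixed $N$; it does not by itself give the mixing time.

To summarise, a linear Langevin equation with inertia reproduces the mean
square width of the pinned wall to within a constant, and its magnetisation
profile to within the lattice resolution, from the diffusive to the
relativistic regime. It reproduces the slowest relaxation rate exactly. At
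critical damping this rate has dynamical exponent one rather than two.

\end{document}
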